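\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the cogrowth sequence of an amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Mishna showed that an amenable group that is not virtually nilpotent cannot have a $P$-recursive cogrowth sequence. Their proof rests on the theorems of Andr\'e, Chudnovsky--Chudnovsky and Katz on $G$-functions. We give a short proof in which this theory, and all analysis of singularities, is replaced by Cramer's rule, the pigeonhole principle and the Cauchy--Schwarz inequality.
\end{abstract}

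\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$. The word problem asks which words over $S$ represent the identity, and one way to gauge its difficulty is to count them. We write ${\rm CL}(n;G,S)$ for the number of such words of length $n$. These numbers form the \emph{cogrowth sequence}, and their generating function is the \emph{cogrowth series}. The simple random walk on $G$ is back at its starting point after $n$ steps with probability
\[
p_{G,S}(n)={\rm CL}(n;G,S)/|S|^n .
\]

Finite groups have rational cogrowth series, and virtually free groups have algebraic ones; see \cite{AER} for a recent overview. The next class to consider is that of the \emph{$D$-finite} series, which solve a nonzero linear differential equation with polynomial coefficients. A series $\sum a_nt^n$ is $D$-finite exactly when $(a_n)$ is \emph{$P$-recursive} \cite{Stan}. This means that there are $q_0,\dots,q_r\in\mathbb{C}[x]$, with $q_r\ne0$, such that
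\[
q_0(n)a_n+\cdots+q_r(n)a_{n+r}=0
\]
for all large $n$. Our purpose is to give a simpler proof of the following theorem, which settled a conjecture of Garrabrant and Pak \cite{GP}.

\begin{theorem}[Bell and Mishna \cite{BM}]\label{thm:main}
If a finitely generated group $G$ is amenable and not virtually nilpotent, then for every finite symmetric generating set $S$ the series $\sum {\rm CL}(n;G,S)t^n$ is not $D$-finite. Equivalently, $p_{G,S}(n)$ is not $P$-recursive.
\end{theorem}

For such a group, classical results show that $p_{G,S}(n)$ decays faster than every power of $n$, but not exponentially. The difficulty is to prove that this behaviour is impossible when the integers ${\rm CL}(n;G,S)$ form a $P$-recursive sequence. Both Garrabrant and Pak, who treated special classes of groups, and Bell and Mishna do this with the theorem that a $G$-function satisfies a Fuchsian equation with rational exponents. That theorem combines work of Chudnovsky and Chudnovsky, Katz and Andr\'e; see \cite{DGS}. Bell and Mishna then analyse the resulting local expansion at the dominant singularity.

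We use the same facts about groups, and we prove everything else directly. The idea is as follows. If the decay is superpolynomial, then the cogrowth series $F$ has finite derivatives of all orders at $t=1/|S|$. If $F$ is also $D$-finite, a count shows that the divided derivatives $(t^jF)^{(j)}/j!$ satisfy linear relations with \emph{bounded} integer coefficients. Their values at $1/|S|$ can then grow only exponentially in $j$, and so $F$ converges beyond $1/|S|$.

The pairing of the pigeonhole principle with a zero estimate comes from the method of Siegel and Shidlovskii \cite{Shid}, and our Lemma~\ref{lem:zero} is an analogue of Shidlovskii's lemma for recurrences. The same pairing, along with the integrality of divided derivatives, underlies the theorem of the Chudnovskys \cite[Chapter VIII]{DGS}. Bell, Nguyen and Zannier \cite{BNZ} use auxiliary combinations of binomial coefficients in a related setting. Adamczewski and Faverjon \cite{AF} have recently applied the lemmas of Siegel and Shidlovskii to the local structure of the differential equations of $E$- and $G$-functions. The simplification here is that no local structure is needed: we never consider the other solutions of the equation, and positivity lets us finish by evaluating at a single point.

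In \S\ref{sec:groups} we state the facts about groups that we need. In \S\ref{sec:decay} we prove a self-contained result on integer sequences, from which Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}. We close with some remarks in \S\ref{sec:conc}.

\section{Amenability, growth and the probability of return}\label{sec:groups}

A discrete group is \emph{amenable} if it carries a left-invariant, finitely additive probability measure defined on all of its subsets. Let $G$ be a group with a finite symmetric generating set $S$, and let $V(n)$ count the elements of $G$ of word length at most $n$. We use three classical theorems, all of which are also used in \cite{BM}.

\begin{itemize}
\item \emph{Kesten's criterion} \cite{Kes}. The group $G$ is amenable if and only if $\limsup_n p_{G,S}(n)^{1/n}=1$.
\item \emph{Gromov's theorem}, in the form due to van den Dries and Wilkie \cite{DW}. If there are $C,k>0$ such that $V(n)\le Cn^k$ for infinitely many $n$, then $G$ is virtually nilpotent.
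\item \emph{Varopoulos's bound} \cite[Chapter VI]{VSC}. If there are $c,k>0$ such that $V(n)\ge cn^{k}$ for all $n\ge1$, then $p_{G,S}(n)=O(n^{-k/2})$.
\end{itemize}

\section{The decay of integer $P$-recursive sequences}\label{sec:decay}

We begin by showing that certain sequences built from a $P$-recursive sequence are determined by their first few terms. We set $a_n=0$ for $n<0$ throughout.

\begin{lemma}\label{lem:zero}
For every $P$-recursive sequence $(a_n)$ there is a positive integer $K$ with the following property. Let $N\ge1$, let $P_0,\dots,P_N\in\mathbb{C}[x]$ have degree at most $2N$, and put
\[
b_n=\sum_{k=0}^{N}P_k(n)\,a_{n-k}.
\]
If $b_n=0$ for $0\le n<KN$, then $b_n=0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We may take the order $r$ of the recurrence to be positive. With $\mathbf{a}_n=(a_n,\dots,a_{n+r-1})^{T}$, the recurrence reads
\[
q(n)\,\mathbf{a}_{n+1}=A(n)\,\mathbf{a}_n\qquad(n\ge n_0).
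\]
Here $q$ and the entries of the $r\times r$ matrix $A$ are polynomials, say of degree at most $\delta$, and $n_0\geq 0$ is so large that $q(n)\ne0$ for $n\ge n_0$. Put $Q_n=q(n_0)\cdots q(n-1)\neq0$ and $\mathbf{y}_n=Q_n\mathbf{a}_n$, so that $\mathbf{y}_{n+1}=A(n)\mathbf{y}_n$.

For $0\le k\le N$, the number $Q_{n+N}a_{n+k}$ is the first entry of
\[
q(n+k)\cdots q(n+N-1)\,A(n+k-1)\cdots A(n)\,\mathbf{y}_n .
\]
Hence $Q_{n+N}b_{n+N}=v_0(n)\mathbf{y}_n$ for a row vector $v_0(x)$ of polynomials of degree at most $(\delta+2)N$. Define $v_{h+1}(x)=v_h(x+1)A(x)$. Then $v_h$ has degree at most $(\delta+2)N+\delta h$, and
\begin{equation}\label{eq:v}
v_h(n)\,\mathbf{y}_n=Q_{n+N+h}\,b_{n+N+h}\qquad(n\ge n_0,\ h\ge0).
\end{equation}

Let $s\le r$ be maximal such that $v_0,\dots,v_{s-1}$ are linearly independent over $\mathbb{C}(x)$. Their span contains $v_s$, so it is stable under $v(x)\mapsto v(x+1)A(x)$ and contains every $v_h$. Let $\Delta(x)$ be a nonzero $s\times s$ minor of the matrix with rows $v_0,\dots,v_{s-1}$, taking $\Delta=1$ if $s=0$. By Cramer's rule, every $\Delta v_h$ is a combination of $v_0,\dots,v_{s-1}$ with polynomial coefficients.

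Since $\deg\Delta\le r(\delta+2+\delta r)N$, there is an integer $n\ge n_0$ with $\Delta(n)\ne0$ and $n+N+s\le KN$, where
\[
K=n_0+r(\delta+2+\delta r)+r+1 .
\]
For this $n$, the hypothesis and \eqref{eq:v} give $v_h(n)\mathbf{y}_n=0$ for $h<s$. As $\Delta(n)\neq 0$, the same holds for all $h$. By \eqref{eq:v} again, $b_{n+N+h}=0$ for all $h\ge0$, and the earlier terms vanish by hypothesis.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $(a_n)$ be a $P$-recursive sequence of nonnegative integers and let $d$ be a positive integer. If $\sum_n n^ka_nd^{-n}<\infty$ for every $k\ge0$, then the radius of convergence of $\sum_n a_nt^n$ is strictly greater than $1/d$.
\end{proposition}

\begin{proof}
We may assume that some $a_n$ is nonzero. For $j\ge0$ put
\[
F_j(t)=\sum_{n\ge0}\binom{n+j}{j}a_nt^n\in\mathbb{Z}[[t]],\qquad m_j=F_j(1/d).
\]
By hypothesis each $F_j$ converges uniformly on $[0,1/d]$, and $0<m_j<\infty$. We show that $m_j$ grows at most exponentially. Let $K$ be as in Lemma~\ref{lem:zero}.

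\medskip
\emph{Step 1: relations with bounded coefficients.} For an $N\times N$ array of integers $c=(c_{ij})$, put
\[
H_c(t)=\sum_{0\le i<N}\ \sum_{N\le j<2N}c_{ij}\,(1-dt)^iF_j(t).
\]
We claim that there is an integer $B$ such that, for every $N\ge2K$, some nonzero array with all $|c_{ij}|\le B$ satisfies $H_c=0$.

The coefficient of $t^n$ in $(1-dt)^iF_j(t)$ is the integer
\[
\sum_{k=0}^{i}\binom{i}{k}(-d)^k\binom{n-k+j}{j}a_{n-k}.
\]
Thus the coefficients of $H_c$ form a sequence to which Lemma~\ref{lem:zero} applies. Since $a_{n-k}\le m_0d^{n-k}$, this integer has absolute value at most $m_02^{i+j}(2d)^n$, which is at most $m_0\,8^N(2d)^{KN}$ when $n<KN$.

Now let $c$ range over the $(B+1)^{N^2}$ arrays with entries in $\{0,\dots,B\}$, where $B\geq 1$. Each of the first $KN$ coefficients of $H_c$ takes at most
\[
2BN^2m_0\,8^N(2d)^{KN}+1\le BC^N
\]
values, for a constant $C\ge1$ independent of $B$ and $N$. Fix an integer $B\ge C^{2K}$. For $N\ge2K$, the number of possible lists of these coefficients is at most
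\[
(BC^N)^{KN}=B^{KN}C^{KN^2}\le B^{N^2}<(B+1)^{N^2}.
\]
So two distinct arrays give the same list, and their difference $c$ satisfies $H_c=0$ by Lemma~\ref{lem:zero}. This proves the claim.

\medskip
\emph{Step 2: evaluation at $1/d$.} Let $N\ge2K$, take $c$ as in the claim, and let $i$ be the index of its first nonzero row. Dividing $H_c=0$ by $(1-dt)^i$ and letting $t$ increase to $1/d$ gives $\sum_j c_{ij}m_j=0$. If $\ell$ is the largest index with $c_{i\ell}\ne0$, then $\ell>N$ and
\begin{equation}\label{eq:top}
m_\ell\le B(m_N+\cdots+m_{\ell-1}).
\end{equation}
It follows that
\begin{equation}\label{eq:one}
m_{j+1}\le(B+1)m_j\quad\text{for some $j$ with } N\le j<2N,
\end{equation}
for otherwise summing $m_{j+1}-m_j>Bm_j$ over $N\le j<\ell$ would contradict \eqref{eq:top}.

\medskip
\emph{Step 3: convexity.} We have $j!\,m_j=\sum_n w_j(n)a_nd^{-n}$, where $w_j(n)=(n+1)\cdots(n+j)$. Since $w_j(n)^2\le w_{j-1}(n)w_{j+1}(n)$, the Cauchy--Schwarz inequality shows that $j!\,m_j$ is log-convex. In other words, $(j+1)m_{j+1}/m_j$ is nondecreasing in $j$. With $j$ as in \eqref{eq:one}, we obtain
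\[
\frac{m_{N+1}}{m_N}\le\frac{j+1}{N+1}\cdot\frac{m_{j+1}}{m_j}\le2(B+1)\qquad\text{for every } N\ge2K .
\]
Hence $\sum_j m_jx^j$ converges at $x=1/(2B+3)$. All terms are nonnegative, so we may exchange the order of summation to get
\[
\sum_{n\ge0}\frac{a_n}{d^n(1-x)^{n+1}}=\sum_{j\ge0}m_jx^j<\infty .
\]
Thus $\sum a_nt^n$ converges at $t=1/(d(1-x))>1/d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first recall why the probability of return decays quickly; compare \cite{BM}.

\begin{remark}\label{rem:fast}
If $G$ is not virtually nilpotent, then $p_{G,S}(n)=O(n^{-k})$ for every $k>0$. Indeed, Gromov's theorem gives $V(n)>n^{2k}$ for all but finitely many $n$. So $V(n)\ge cn^{2k}$ for some $c>0$ and all $n\ge1$, and Varopoulos's bound applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a_n={\rm CL}(n;G,S)$ and $d=|S|$, so that $p_{G,S}(n)=a_nd^{-n}$. Multiplication by a nonzero geometric sequence preserves $P$-recursiveness, so the two forms of the theorem are equivalent.

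Suppose that $(a_n)$ is $P$-recursive. By Remark~\ref{rem:fast}, the sum $\sum_n n^ka_nd^{-n}$ is finite for every $k$. Proposition~\ref{prop:decay} then gives $\limsup_n p_{G,S}(n)^{1/n}<1$. Since $G$ is amenable, this contradicts Kesten's criterion.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Integrality enters only through the count in Step 1, and it cannot be dispensed with. The positive numbers
\[
u_n=\int_0^1x^ne^{-1/(1-x)}\,dx
\]
decay faster than every power of $n$ and satisfy $u_n^{1/n}\to1$. Yet they are $P$-recursive, since integration by parts gives $(n+3)u_{n+2}-(2n+5)u_{n+1}+(n+1)u_n=0$.

The theory of $G$-functions gives much more than Proposition~\ref{prop:decay}: it describes every singularity and shows that the exponents are rational. Our argument recovers none of this, and Theorem~\ref{thm:main} does not require it.

Finally, Lemma~\ref{lem:zero} depends on the recurrence being linear, so the method does not extend as it stands to series satisfying nonlinear differential equations. In particular, it does not answer the following variant of a question of Katzarkov, Kontsevich and Stanley (see \cite{PS}).

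\begin{question}
Can an amenable group that is not virtually nilpotent have a differentially algebraic cogrowth series?
\end{question}

\end{document}
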